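\documentclass{article}
\usepackage[margin=.75in]{geometry}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\nz}{nz}
\DeclareMathOperator{\BW}{BW}
\DeclareMathOperator{\IO}{IO}

\begin{document}

\title{A Short Proof of the Repair Bounds for $(k+2,k,2)$ MDS Array Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A storage system based on a maximum distance separable (MDS) array code rebuilds a lost node from parts of the surviving nodes. With small sub-packetization, the cost of doing so stays well above the cut-set bound. For two parity nodes and sub-packetization two, Zhang, Li, and Hu showed that linear repair needs average bandwidth at least $5k/4$ and average I/O at least $(4k+1)/3$. Their proof analyzes the structure of optimal repair matrices, with the help of the sharply 3-transitive action of $\mathrm{PGL}_2(\Fq)$.

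In this paper, we give a short, self-contained proof of both bounds, for every $k$ and every finite field. One greedy argument reduces them to statements about four and three repair matrices, respectively. The bandwidth bound then holds because seven alternating forms on a four-dimensional space are linearly dependent. The I/O bound follows from the pigeonhole principle.
\end{abstract}

\section{Introduction}\label{sec:intro}

A distributed storage system protects a file by spreading coded pieces of it over many nodes. With an $(n,k,\ell)$ MDS array code, each of $n$ nodes holds $\ell$ symbols, and any $k$ nodes determine the file. The number $\ell$ is the \emph{sub-packetization}. When one node is lost, the number of symbols that the other nodes send to rebuild it is the \emph{repair bandwidth}, and the number that they read is the \emph{repair I/O}.

\noindent\textbf{MSR codes.}
Dimakis~\emph{et al.}~\cite{dimakis10} proved the cut-set bound on repair bandwidth. The MDS codes that meet it are known as minimum storage regenerating (MSR) codes. With a fixed number of parity nodes, at least two, linear MSR codes need $\ell$ to be exponential in $k$~\cite{alrabiah19}.

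\noindent\textbf{Codes with small sub-packetization.}
Constructions such as piggybacking~\cite{rashmi17} accept a larger bandwidth in return for a small $\ell$. Ramkumar~\emph{et al.}~\cite[Open Problem 9]{ramkumar22} asked how the best possible bandwidth depends on $\ell$ and on the field size. The first nontrivial case is $n-k=\ell=2$. Here T.-Y.~Wu~\emph{et al.}~\cite{wu21} bounded the repair I/O of degraded-read-friendly codes. Zhang, Li, and Hu~\cite{zlh25} treated all codes with these parameters. They proved lower bounds on both costs and constructed codes that match the bounds asymptotically.

\noindent\textbf{Later bounds.}
Liu and H.~Wu~\cite{liu26}, H.~Wu~\cite{wu26a}, and Zhang, Li, and Hu~\cite{zlh26} obtained bounds for general parameters. These bounds concern one repair at a time and depend on the field size, and they do not yield the bounds of~\cite{zlh25} over large fields. H.~Wu~\cite{wu26b} determined the exact optimal \emph{worst-case} costs for $n-k=\ell=2$. That work starts from the bounds of~\cite{zlh25} and reuses lemmas from their proof. To our knowledge, the original proof is so far the only one.

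\subsection{Our Contributions}

We give a new proof of the main results of~\cite{zlh25}. As in that paper, codes and repair schemes are linear over a finite field $\Fq$. Let $k\ge1$ and $n=k+2$. Write $\beta_i$ and $\gamma_i$ for the least bandwidth and the least I/O with which node $i$ can be repaired.

\begin{theorem}[{\cite[Theorem 1]{zlh25}}]\label{thm:bw}
Every $(k+2,k,2)$ MDS array code $\cC$ has {\bf avg-min repair bandwidth}
\[
\bar\beta(\cC):=\frac1n\sum_{i=1}^n\beta_i\ \ge\ \frac{5k}{4}.
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 3]{zlh25}}]\label{thm:io}
Every $(k+2,k,2)$ MDS array code $\cC$ has {\bf avg-min repair I/O}
\[
\bar\gamma(\cC):=\frac1n\sum_{i=1}^n\gamma_i\ \ge\ \frac{4k+1}{3}.
\]
\end{theorem}

Since the costs are integers, the max-min bounds follow at once.

\begin{corollary}[{\cite[Corollaries 2 and 4]{zlh25}}]
Every such code has $\max_i\beta_i\ge\lceil 5k/4\rceil$ and $\max_i\gamma_i\ge\lceil(4k+1)/3\rceil$.
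\end{corollary}

The proof of Theorem~\ref{thm:bw} in~\cite{zlh25} puts the code in systematic form, totally orders the subsets of nodes, and introduces a threshold index. It derives a normal form for the repair matrices up to the threshold, applies sharp 3-transitivity, and estimates the average in two cases according to the threshold. Theorem~\ref{thm:io} takes five further lemmas and a three-case estimate.

Our proof needs none of this structure. We repeatedly pick a cheapest remaining node and discard the nodes that its repair matrix also repairs. At most two nodes survive four rounds, since three survivors would give seven independent vectors in a space of dimension $\binom42=6$. A one-line estimate then gives Theorem~\ref{thm:bw}. The same estimate, with three rounds, gives Theorem~\ref{thm:io}.

Several ingredients are borrowed. From~\cite{zlh25} we take the expression of the costs through the sets $\cR(M)$ and $\cN(M)$; our Lemmas~\ref{lem:three} and~\ref{lem:cost} are a version of their Lemma~6. Ordering the nodes by cost and bounding a sum of squares also come from that paper, and the last step in our proof of Theorem~\ref{thm:io} is a coordinate-free form of their Lemma~16. Describing a repair matrix by its kernel follows~\cite{liu26}. The dimension count is the exterior algebra method of Lov\'asz~\cite{lovasz77}, in the triangular form that Frankl~\cite{frankl82} used for the skew Bollob\'as theorem. The greedy procedure is modeled on the minimum-degree proof of Tur\'an's bound for independent sets (see~\cite{hr97}). What is new is the use of these last two methods in place of the structural analysis. No cited result is used in the proofs.

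Section~\ref{sec:repair} sets up linear repair, Section~\ref{sec:bounds} proves the two theorems, and Section~\ref{sec:conclusion} closes with a question.

\section{MDS Codes and Linear Repair}\label{sec:repair}

We write $[n]=\{1,\dots,n\}$. A \emph{plane} is a two-dimensional subspace of $\Fq^4$.

\noindent\textbf{MDS codes.}
A $(k+2,k,2)$ MDS array code is the set of solutions $C_1,\dots,C_n\in\Fq^2$ of
\[
H_1C_1+\dots+H_nC_n=0,
\]
where the $H_j$ are $4\times2$ matrices such that $[H_i\ H_j]$ is invertible whenever $i\neq j$. Equivalently, the column spaces $V_j$ of the $H_j$ are planes with $\Fq^4=V_i\oplus V_j$ for $i\ne j$.

\noindent\textbf{Repair matrices and their costs.}
A \emph{repair matrix} for node $i$ is a $2\times4$ matrix $M$ with $MH_i$ invertible. It recovers $C_i$ from the equation $MH_iC_i=-\sum_{j\ne i}MH_jC_j$, at the costs
\[
\BW(M)=\sum_{j\ne i}\rank(MH_j),\qquad \IO(M)=\sum_{j\ne i}\nz(MH_j),
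\]
where $\nz$ counts nonzero columns. The numbers $\beta_i$ and $\gamma_i$ are the minima of these costs over all repair matrices for node $i$. Put
\[
\cR(M)=\{j\in[n]:\rank(MH_j)=2\},\qquad \cN(M)=\{j\in[n]:\nz(MH_j)=2\},
\]
so that $i\in\cR(M)\subseteq\cN(M)$.

\noindent\textbf{Alternating forms.}
To node $j$ we attach the alternating bilinear form
\[
\omega_j(u,v)=\det[\,u\ \ v\ \ H_j\,],\qquad u,v\in\Fq^4.
\]
If $M$ is a $2\times4$ matrix whose kernel has basis $u,v$, then
\begin{equation}\label{eq:form}
j\in\cR(M)\iff \ker M\cap V_j=\{0\}\iff \omega_j(u,v)\ne0 .
\end{equation}

\begin{lemma}\label{lem:three}
For distinct $x,y,z\in[n]$, there are a column $u$ of $H_y$ and a column $v$ of $H_z$ with $\omega_x(u,v)\ne0$ and $\omega_y(u,v)=\omega_z(u,v)=0$.
\end{lemma}

\begin{proof}
Let $u$ be either column of $H_y$. The space $V_x+\langle u\rangle$ has dimension $3$, while $V_x+V_z=\Fq^4$. So some column $v$ of $H_z$ lies outside $V_x+\langle u\rangle$, and $\omega_x(u,v)\neq0$. The other two determinants have a repeated column.
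\end{proof}

\begin{lemma}\label{lem:cost}
Every node $i$ has repair matrices $M_i$ and $M_i'$ with $\beta_i\ge k+|\cR(M_i)|$ and $\gamma_i\ge k+|\cN(M'_i)|$.
\end{lemma}

\begin{proof}
Let $M$ attain $\beta_i$. If every $MH_j$ is nonzero, then $\beta_i=n+|\cR(M)|-2$, and we take $M_i=M$. If some $MH_j$ is zero, then $\ker M=V_j$, so the other $k$ helpers each contribute $2$ and $\beta_i=2k$. In this case apply Lemma~\ref{lem:three} to $x=i$ and any two other nodes $y,z$, and let $M_i$ have kernel $\langle u,v\rangle$. It repairs node $i$ by~\eqref{eq:form}, and $y,z\notin\cN(M_i)$, so $|\cR(M_i)|\le|\cN(M_i)|\le k$. The same argument, with $\gamma_i$ and $\cN$ in place of $\beta_i$ and $\cR$, gives $M_i'$.
\end{proof}

\section{The Lower Bounds}\label{sec:bounds}

By Lemma~\ref{lem:cost}, it remains to bound the average sizes of the sets $\cR(M_i)$ and $\cN(M_i')$. The next lemma lets us look at only a few of these sets at a time.

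\begin{definition}[\bf Chains]
Let $\cS_1,\dots,\cS_n\subseteq[n]$ satisfy $i\in\cS_i$ for all $i$. A sequence $(a_1,\dots,a_m)$ of nodes is a \emph{chain} if $a_t\notin\cS_{a_s}$ whenever $s<t$.
\end{definition}

\begin{lemma}\label{lem:greedy}
Let $m\ge1$ and $L\le n$. If $|\cS_{a_1}|+\dots+|\cS_{a_m}|\ge L$ for every chain of length $m$, then $\frac1n\sum_{i=1}^n|\cS_i|\ge L/m$.
\end{lemma}

\begin{proof}
We delete nodes from $[n]$ in $m$ rounds, stopping early if none are left. In round $t$, pick a remaining node $a_t$ with $|\cS_{a_t}|$ least. Delete the remaining nodes of $\cS_{a_t}$, and then arbitrary further nodes until the round has deleted $|\cS_{a_t}|$ nodes in all.

Let $d_t$ be the number of nodes deleted in round $t$ (zero if the round is not reached), and let $d=d_1+\dots+d_m$. Either $d=n$, or $(a_1,\dots,a_m)$ is a chain and $d=\sum_t|\cS_{a_t}|$. Hence $d\ge L$. Every node $i$ present at the start of round $t$ has $|\cS_i|\ge|\cS_{a_t}|\ge d_t$. Summing over the deleted nodes and the $n-d$ survivors, and using the Cauchy--Schwarz inequality, we get
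\[
\sum_{i=1}^n|\cS_i|\ \ge\ \sum_{t=1}^m d_t^2+(n-d)\max_t d_t\ \ge\ \frac{d^2}{m}+(n-d)\frac dm\ =\ \frac{nd}{m}\ \ge\ \frac{nL}{m}.\qedhere
\]
\end{proof}

\subsection{The Bound on Avg-Min Repair Bandwidth}

\begin{proof}[Proof of Theorem~\ref{thm:bw}]
Take $\cS_i=\cR(M_i)$, and suppose that some chain $(a_1,\dots,a_4)$ has $\sum_t|\cS_{a_t}|\le k-1=n-3$. Then there are three distinct nodes $a_5,a_6,a_7$ outside $\cS_{a_1}\cup\dots\cup\cS_{a_4}$.

For $s\le4$, let $u_s,v_s$ be a basis of $\ker M_{a_s}$. For $s=5,6,7$, let $u_s,v_s$ be given by Lemma~\ref{lem:three}, with $x=a_s$ and with $y,z$ the other two of $a_5,a_6,a_7$. By~\eqref{eq:form} and Lemma~\ref{lem:three},
\[
\omega_{a_s}(u_s,v_s)\ne0\quad(1\le s\le7),\qquad \omega_{a_t}(u_s,v_s)=0\quad(1\le s<t\le7).
\]
So the $7\times7$ matrix $\big(\omega_{a_t}(u_s,v_s)\big)_{s,t}$ is triangular with nonzero diagonal, and the forms $\omega_{a_1},\dots,\omega_{a_7}$ are linearly independent. This is impossible: an alternating bilinear form on $\Fq^4$ is determined by its values on the six pairs $(e_i,e_j)$, $i<j$, of standard basis vectors.

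Thus Lemma~\ref{lem:greedy} applies with $m=4$ and $L=k$, and Lemma~\ref{lem:cost} gives $\bar\beta(\cC)\ge k+k/4$.
\end{proof}

\subsection{The Bound on Avg-Min Repair I/O}

\begin{proof}[Proof of Theorem~\ref{thm:io}]
Take $\cS_i=\cN(M_i')$, and suppose that some chain $(a_1,a_2,a_3)$ has $\sum_t|\cS_{a_t}|\le k$. Put $K_t=\ker M'_{a_t}$. Then $j\notin\cS_{a_t}$ exactly when the plane $K_t$ contains a column of $H_j$. The three planes are distinct, since for $s<t$ the plane $K_s$ contains a column of $H_{a_t}$ and $K_t$ does not.

Choose a node $x$ outside all three sets. As $H_x$ has only two columns, two of the planes, say $K_s$ and $K_t$, contain the same column $h$ of $H_x$. The third set is nonempty, so $|\cS_{a_s}\cup\cS_{a_t}|\le k-1=n-3$. Hence two more nodes $y,z$, besides $x$, lie outside $\cS_{a_s}\cup\cS_{a_t}$.

Write $h=h_y+h_z$ according to $\Fq^4=V_y\oplus V_z$. Both terms are nonzero, because $h$ lies in neither $V_y$ nor $V_z$. The plane $K_s$ has a basis made of a column of $H_y$ and a column of $H_z$. Expanding $h\in K_s$ in this basis shows that $h_y,h_z\in K_s$, so $K_s=\langle h_y,h_z\rangle$. The same holds for $K_t$, which contradicts $K_s\neq K_t$.

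Thus Lemma~\ref{lem:greedy} applies with $m=3$ and $L=k+1$, and Lemma~\ref{lem:cost} gives $\bar\gamma(\cC)\ge k+(k+1)/3$.
\end{proof}

\begin{remark}
The codes constructed in~\cite{zlh25} show that the coefficients $5/4$ and $4/3$ are best possible. By the main results of~\cite{wu26b}, over suitable fields Theorem~\ref{thm:bw} is attained with equality for $k=4$ and $k=8$, and Theorem~\ref{thm:io} for $k=2$. So neither value of $L$ above can be raised for all $k$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

We derived both lower bounds of Zhang, Li, and Hu from one greedy lemma, followed by a dimension count for bandwidth and by the pigeonhole principle for I/O. We did not revisit their constructions or the worst-case refinements of~\cite{wu26b}.

Lemma~\ref{lem:greedy} does not involve the code, and determinant forms can be attached to the nodes for any parameters $(n,k,\ell)$. For $\ell>2$, however, such a form detects only whether a helper sends all of its symbols. It would be interesting to find a dimension count that also detects the intermediate ranks and gives tight bounds for $\ell=3$ or $\ell=4$.

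\end{document}
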